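# On Lyapunov exponents and conserved quantities of ultradiscrete equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider area-preserving ultradiscrete equations of second order with rational parameters. We show that, if no solution runs away to infinity, an equation has either a periodic solution with positive Lyapunov exponent or a piecewise linear conserved quantity. Thus the Lyapunov test of Takahashi and Kajiwara is sufficient for integrability as well as necessary. We also give a finite procedure that decides which case occurs.

## 1. Introduction

Integrability of a difference equation is usually tested by singularity confinement [1] or by degree growth [2]. For birational maps of the plane the latter rests on a theorem: the growth is bounded, linear, quadratic or exponential, and the two middle cases force an invariant fibration [3]. We prove a theorem of this kind for ultradiscrete equations.

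Let us consider

$$X_{n+1}+X_{n-1}=F(X_n),\tag{1}$$

where $F$ is a max-plus rational function with rational parameters. An example is the ultradiscrete cutoff Toda equation,

$$F(X)=(2-\sigma)X+\sigma\bigl(\max(0,X+H)-\max(H,X)\bigr).\tag{2}$$

Takahashi and Kajiwara [4] perturbed a few solutions of (2). They found linear growth for $\sigma=2$ and exponential growth for $\sigma=3$, and proposed the Lyapunov exponent as an integrability test. Since a positive verdict requires checking all initial data, they asked for a rule that makes the test finite. They also asked for an ultradiscrete counterpart of algebraic entropy.

Other proposed criteria are low growth [5], recovery of differentiability [6,7] (but see [8]), and finite order in tropical Nevanlinna theory [9]. Ultradiscrete QRT maps are translations on invariant polygons [10], and a computer search has found more than a hundred families with invariant polygons [11]. Chaotic examples are also known [12,13]. To our knowledge, none of these criteria has been proved to produce a conserved quantity.

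We treat any homeomorphism $T$ of $\mathbb R^2$ with finitely many convex polygonal pieces on which

$$T(z)=Az+b,\qquad A\in SL(2,\mathbb Z),\quad b\in\mathbb Q^2 .$$

This includes (1), through $T(X,Y)=(Y,F(Y)-X)$, and the period maps of such equations with periodic coefficients. As in [4], the amplitude of a perturbation in a unit direction $v$, and its exponent, are

$$a_n=\lim_{\rho\to+0}\frac{|T^n(z+\rho v)-T^n(z)|}{\rho},\qquad \lambda(z,v)=\limsup_{|n|\to\infty}\frac{\log a_n}{|n|}.$$

We use three terms.

- A periodic point $p$ is *unstable* if $T^N(p+sv)=p+\kappa sv$ for small $s\ge0$, for some $N$, $v$ and $0<\kappa\ne1$. A hyperbolic piece of $T^N$ then fixes $p$, so $p$ is rational and $\lambda(p,v)>0$.
- A solution is *runaway* if, for some integer $N\neq0$, $T^{Nn}z$ tends to infinity with a limiting direction as $n\to+\infty$.
- $T$ is *integrable* if bounded sets have bounded orbits and there is a continuous piecewise linear $I$ with $I\circ T=I$. Here $I$ must have finitely many pieces in each bounded region and be nonconstant on every piece.

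**Theorem 1.** *If $T$ has no runaway solution, the following are equivalent.*

*(a) $\lambda(z,v)\le0$ for all rational $z$ and all $v$.*

*(b) There is no unstable periodic point.*

*(c) $T$ is integrable.*

*(d) $a_n\le C(1+|n|)$, uniformly for $z$ in each bounded set.*

**Theorem 2.** *There is an algorithm that decides, for every $T$, whether it has a runaway solution and whether it is integrable.*

In section 2 we construct invariant polygons near periodic solutions. In section 3 we show that their corners are confined, and in section 4 that they fill bounded regions. Sections 5 and 6 prove the theorems, and the last section gives concluding remarks.

## 2. Perturbation of periodic solutions

Condition (b) is assumed in sections 2–4.

Put $\mathcal G=SL(2,\mathbb Z)\ltimes\mathbb Z^2$. A *lattice line* is a line through two points of $\mathbb Z^2$. A local homeomorphism is *admissible* if locally it has finitely many pieces, all in $\mathcal G$, separated by lattice lines. Compositions and inverses of admissible maps are admissible. After scaling the variables, $T$ is admissible. For an affine function $\tau$ with integer coefficients we write

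$$S_\tau(\theta,h)=(\theta+\tau(h),h).$$

Near a fixed point, a power $f$ of $T$ is homogeneous, with matrices in $SL(2,\mathbb Z)$ on finitely many rational cones. Every such homogeneous homeomorphism has a periodic ray [14]. By (b), a fixed ray is fixed pointwise. Hence every periodic point is a non-isolated point of some $\mathrm{Fix}(T^N)$. Moreover, a circle homeomorphism that preserves orientation and has a fixed point has no other periods. So $\mathrm{Fix}(f^j)=\mathrm{Fix}(f)$ near any non-isolated point of $\mathrm{Fix}(f)$.

We call a component of some $\mathrm{Fix}(T^N)$ with more than one point a *periodic set*. By the above, periodic sets partition the periodic points. They are finite unions of rational polygons and segments, and $T$ permutes them.

A *twist annulus* is an open annulus whose universal cover has an admissible chart $(\theta,h)$ onto a strip $h_1<h<h_2$, with $h_1,h_2$ rational, such that:

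- the deck transformation is $S_L$ with $L>0$, and the chart has finitely many pieces modulo $S_L$;
- a power of $T$ acts as $S_\tau$, with $L$ and $\tau$ linearly independent.

Its *leaves* $h=\text{const}$ are polygons of lattice length $L(h)$, with rotation number $\tau(h)/L(h)$. Leaves with rational $h$ are periodic sets. Irrational leaves are minimal and contain no rational point.

**Lemma 1.** *Along each closed boundary walk of a periodic set $K$, the adjacent side is a twist annulus. We call it a collar.*

*Proof.* Let a power $f$ of $T$ fix $K$ pointwise. Let $e_1,\dots,e_r$ be the edges of the walk, with the complement of $K$ on the left. Subdivide so that $f$ is affine along the left of each edge. In unimodular coordinates with $e_i=[-l_i,0]\times\{0\}$, it is there the shear

$$D_i(x,y)=(x+k_iy,y),\qquad k_i\in\mathbb Z\setminus\{0\}.$$

Between $e_i$ and $e_{i+1}$ the complement occupies an open sector. The germ $g$ of $f$ has no fixed ray in it, since such a ray would belong to $K$. So all rays move from one side of the sector to the other, and the $k_i$ have a common sign. Inverting $f$ if necessary, we take $k_i>0$.

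Centre the coordinates of both edges at the vertex. The sequences in

$$\Phi^-=\lim_{n\to\infty}D_i^ng^{-n},\qquad \Phi^+=\lim_{n\to\infty}D_{i+1}^{-n}g^n$$

are locally eventually constant. The limits are homogeneous piecewise linear homeomorphisms of the sector onto the upper half plane, conjugating $g$ to $D_i$ and to $D_{i+1}$. Write $\Phi^-=(k_ity,y)$ and $\Phi^+=(k_{i+1}t'y',y')$. Then

$$t'=\varphi_i(t),\qquad y'=\psi_i(t)\,y,$$

where $\varphi_i(t+1)=\varphi_i(t)+1$, and $\psi_i$ is positive, 1-periodic and piecewise affine. This is a Mather invariant (compare [15]). Preservation of area gives $\varphi_i'=(m_i/\psi_i)^2$ with $m_i=\sqrt{k_i/k_{i+1}}$. Since $\int_0^1\varphi_i'=1$, either $\psi_i\equiv m_i$, or $m_i$ is interior to the range of $\psi_i$. Note that $\prod m_i=1$.

Put $u=1/y$. For large $u$, the passage from $e_i$ to $e_{i+1}$ is

$$(t,u)\mapsto\Bigl(\varphi_i(t)-\frac{c_iu}{\psi_i(t)},\ \frac{u}{\psi_i(t)}\Bigr),\qquad c_i=\frac{l_{i+1}}{k_{i+1}},\tag{3}$$

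with $t$ taken modulo 1. A fixed point of a circuit of these maps gives a periodic point of $f$, with smoothly conjugate return map.

Suppose some $\psi_i$ is not constant. We argue as in the anti-integrable limit [16]. Go round the walk twice, and absorb each factor with constant $\psi_i$ into the preceding factor, which keeps the form (3). We get $d\ge2$ factors. Each has $m_j$ interior to the range of $\psi_j$, and $\prod m_j=1$.

Since $d\geq2$, we can choose $r_j$ near $m_j$ with $\prod r_j=1$, avoiding the values of $\psi_j$ at its break points. Then $\psi_j(t_j^0)=r_j$ at a point where $\psi_j$ is affine with nonzero slope. Choose $b_j>0$ with $b_{j+1}=b_j/r_j$ cyclically, and for large $R$ put

$$u_{j+1}=\frac{\lfloor Rc_jb_{j+1}\rfloor+\varphi_j(t_j)-t_{j+1}}{c_j}=Rb_{j+1}+O(1).$$

The remaining conditions for a fixed point are $\psi_j(t_j)=u_j/u_{j+1}$. The right sides tend to $r_j$ in $C^1$ as $R\to\infty$, so the implicit function theorem gives a solution near $(t_j^0)$.

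In the variables $(t,\log u)$, the Jacobian of the $j$-th factor is

$$Rc_jb_{j+1}\begin{pmatrix}\psi_j'/\psi_j&-1\\0&0\end{pmatrix}+O(1).$$

The product has determinant 1 and trace of exact order $R^d$. So the periodic point is unstable, contrary to (b).

Thus all $\psi_i$ are constant. Both $y$ and $y'$ have primitive integer gradients, so $\psi_i=1$, all $k_i$ equal one number $k$, and $\varphi_i$ is a translation. Therefore $\Phi^+$ and $\Phi^-$ differ by a linear shear, and $\Phi^-$ has finitely many pieces on the closed sector.

Take a chart $E\in\mathcal G$ sending $e_1$ into a line $h=h_1$, and put $\tau=k(h-h_1)$. Continue it through the next vertex by $S_\tau^nEf^{-n}$, and so on round the walk. The result is admissible. After one circuit it has changed by an element of $\mathcal G$ preserving $h$, that is, by some $S_L$. Finally $L(h_1)=\sum l_i>0=\tau(h_1)$, so $L$ and $\tau$ are independent. ∎

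**Remark.** Suppose another power of $T$ preserves the walk. It commutes with $f$, so it maps nearby irrational leaves to leaves. By area it preserves each of them. Hence it too acts on a thin collar as some $S_\tau$.

As an example, take (2) with $H>0$ and an integer $\sigma\ge3$. The fixed points form a segment. Near one end, $Y=X+H$ satisfies $Y_{n+1}+Y_{n-1}=2Y_n$ for $Y_n\ge0$, and $Y_{n+1}+Y_{n-1}=(2-\sigma)Y_n$ for $Y_n\leq0$. For small $s>0$, the data $Y_0=sy$, $Y_1=(s-1)y$ give $Y_2>0$ and

$$Y_2-Y_1=(\sigma-1-\sigma s)\,y .$$

So $\psi$ is not constant. Therefore (2) has an unstable periodic solution for every $\sigma\ge3$ and $H>0$.

## 3. Confinement of corners

A collar might be continued through infinitely many changes of shape and accumulate on a non-polygonal set. To exclude this we build a clock by counting rational points. The starting ideas are Pick's theorem and the invariance of lattice point counts under piecewise unimodular maps, familiar from mutations of polygons [17].

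Put $P_Q=\bigcup_{q\le Q}q^{-1}\mathbb Z^2$. Let $W$ be the set of non-rational points on lattice lines. Each point of $W$ lies on exactly one such line, and admissible maps preserve $P_Q$ and $W$. Let $\nu_q$ equal $1/(q^2-1)$ on $q^{-1}\mathbb Z^2\setminus\mathbb Z^2$ and 0 elsewhere. For $Q\geq4$ take a weight

$$\nu=\sum_{q=2}^Qw_q\nu_q,\qquad \sum w_q=0 .$$

Let $\gamma$ be a polygonal path avoiding $P_Q$, with ends in $W$. Extend each end along its lattice line to a lattice point, and close the path by a straight segment. Define

$$\alpha(\gamma)=\sum_p\nu(p)\,\mathrm{wind}(p).$$

If the loop passes through $p$, it does so in a straight line, and we use the mean of the winding numbers at $p\pm\varepsilon v$ for generic $v$.

This sum vanishes for a lattice parallelogram, where it is the signed area times $\sum w_q$. By the half-turn symmetry it vanishes for a lattice triangle, and hence for every closed lattice polygon. So $\alpha$ is well defined. It is additive, invariant under homotopies with fixed ends avoiding $P_Q$, and zero on segments of lattice lines.

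Moreover, $\alpha$ is *invariant under admissible maps*. It is clearly invariant under $\mathcal G$. In general we move $\gamma$ so that it crosses break lines only at points of $W$, cut it there, and use additivity.

Let $\alpha_h(\tau)$ be the value of $\alpha$ on the horizontal segment from $(0,h)$ to $(\tau(h),h)$, with $h$ irrational. An integer translation of a chart changes $h$ by an integer, so we normalize $|h|<1/2$. For $h>0$ the loop bounds the trapezoid between $\theta=0$ and $\theta=\tau(y)$, $0\le y\le h$. Counting row by row, with signs, gives

$$\alpha_h(\tau)=-\sum_qw_qC_q(\tau),\qquad C_q(\tau)=\frac1{q^2-1}\Bigl(\frac{q-1}2\,\tau(0)+q\sum_{0<j<qh}\tau(j/q)\Bigr).\tag{4}$$

The case $h<0$ follows by a half-turn, which replaces $\tau(y)$ by $-\tau(-y)$. In particular,

$$\alpha_h(\tau)=\mathrm{sgn}(h)\,\tau(0)\qquad\text{for }|h|<\tfrac13,\quad \nu=24(\nu_3-\nu_2).\tag{5}$$

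**Lemma 2.** *If $|h|>1/Q$, the functionals $\alpha_h$ for the various weights span the dual of the space of affine functions.*

*Proof.* Let $h>0$, and let $\tau=a+by$ have all $C_q(\tau)$ equal. If $h<1/3$, then (5) gives $a=0$, and $C_Q=C_2=0$ gives $b=0$. If $h>1/3$, then

$$C_2=\frac a6,\qquad C_3=\frac{4a+b}8,\qquad C_4=\frac{11a+2b}{30},$$

and again $a=b=0$. ∎

A *cell* is a bounded component of the complement of finitely many periodic sets. It has finitely many ends, each with a collar. It is invariant under a power of $T$, so its rational points are periodic.

**Lemma 3.** *Let $V$ be a cell disjoint from $P_Q$. Suppose that $V$ is a disc, or an annulus containing an essential irrational leaf with $|h|>1/Q$ or $L(0)=0$. Then the corners of all irrational leaves in $V$ lie in one finite union $\Lambda$ of rational segments.*

*Proof.* If $V$ is a disc, take any irrational leaf in it. Then $\alpha_h(L)=0$ for all weights, so Lemma 2 and (5) give $L(0)=0$.

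In either case, take a power $f$ of $T$ that preserves $V$ and acts near the given leaf as $S_\tau$. Since $L$ and $\tau$ are independent, Lemma 2 or (5) provides a weight with

$$\alpha_h(L)=0,\qquad\alpha_h(\tau)=1 .$$

Then $\alpha$ vanishes on all loops in $V$. Let $z_0$ be the point $(0,h)$ of the leaf. For $z\in W\cap V$, let $\mu(z)$ be the value of $\alpha$ on a path in $V$ from $z_0$ to $z$. Invariance of $\alpha$ gives

$$\mu(fz)=\mu(z)+1 .\tag{6}$$

Let $\Lambda_0$ be the break set of $f$ in a rational square containing $V$. It meets $V$ in finitely many intervals of lattice lines, and $\mu$ is constant on each. So $|\mu|\le m$ there, for some $m$.

Now let $z$ be a corner of any irrational leaf $C\subset V$. The curves $f^iC$ have finitely many corners in total, while $z$ is not periodic. An affine map sends corners to corners. Hence $f^iz$ and $f^{-i'}z$ lie in $\Lambda_0$ for some $i\ge0$ and $i'>0$. These points are in $W$, so (6) gives $i+i'\le2m$. We may take $\Lambda=\bigcup_{0\le i\le2m}f^{-i}\Lambda_0$. ∎

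Thus a corner created on a break line disappears within a uniformly bounded time. This confinement, of the kind proposed in [6], is a consequence of (b).

## 4. Invariant polygons in a bounded region

**Lemma 4.** *A compact periodic set $K$ disjoint from $P_2$ is a graph whose vertices have even valence. Every cell that is a disc meets $P_4$.*

*Proof.* If a collar of $K$ began at a height $h_1\in\frac12\mathbb Z$, the point $(0,h_1)$ of its chart would lie in $K\cap P_2$. So this does not happen. In particular $K$ has no interior, since an edge bordering the interior is a break line and has integer height. The heights on the two sides of an edge are opposite modulo 1, and hence different. They alternate round each vertex, so the valence is even.

Suppose a disc cell $V$ misses $P_4$. At a branch point of a periodic set in $V$, at least three sectors have angle less than $\pi$. Each contains a segment of corners of leaves issuing from that point. So the point is a branch point of $\Lambda$, and only finitely many periodic sets in $V$ are branched. Passing to a bounded face of least area if there are any, we may assume that all periodic sets in $V$ are circles.

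Let $f$ be a power of $T$ preserving $V$. Only finitely many of these circles meet $\mathrm{Fix}(f)$. The inside of an innermost one, or $V$ if there is none, is an invariant open disc of finite area without fixed points. By Brouwer's plane translation theorem it contains a wandering open set, which is impossible. ∎

Consequently, cells and compact periodic sets disjoint from $P_4$ have Euler characteristic $\chi\le0$. When a periodic set $K$ cuts $V$ into cells $V_i$, we have $\chi(V)=\chi(K)+\sum\chi(V_i)$. So in an annular cell disjoint from $P_4$, every periodic set, and hence every leaf, is an essential circle.

**Lemma 5.** *Every cell is cut by finitely many periodic sets into annular cells disjoint from $P_4$.*

*Proof.* Remove the periodic sets through the points of $P_4$. Let $V$ be a resulting cell, invariant under a power $f$. However we cut $V$ further, the cells with $\chi<0$ have at most $3|\chi(V)|$ ends in total. Put $n=(3|\chi(V)|)!$, and remove the finitely many periodic sets meeting $\mathrm{Fix}(f^n)\cap V$.

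Suppose a cell with $\chi<0$ remains. Since $f$ permutes the ends of such cells, $f^n$ preserves each end. Truncate the cell by invariant leaves, using the Remark. The Lefschetz number of $f^n$ on the resulting compact surface is $\chi\ne0$. So it contains a fixed point of $f^n$, a contradiction. ∎

**Lemma 6.** *An annular cell satisfying the hypothesis of Lemma 3 is cut by finitely many periodic circles into twist annuli.*

*Proof.* Let a power $f$ fix the boundary pointwise. By area, it preserves every periodic circle in the cell. Take a rational triangulation of a large square whose edges contain $\Lambda$ and the break lines of $f$. Cut the cell along the circles through the vertices, and let $V$ be a resulting annulus.

Take a thin collar at one end of $V$, beginning at $h_1$, on which $f$ acts as $S_\tau$. A break of the chart across the leaves produces corners, so all breaks lie on edges. The leaves $C_h$ therefore consist of chords of triangles, whose ends $p_1(h),\dots,p_s(h)$ move affinely along edges. Let $h_2$ be the first value at which some $p_i$ reaches a vertex or meets another $p_j$. It is rational.

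Continue the inverse chart $\Psi$ affinely on each trapezoid up to $h_2$. For $h<h_2$ the order of the $p_i$ on the edges is unchanged, so $C_h$ is simple. Since $\Psi$ is a local homeomorphism, the $C_h$ are strictly nested and sweep out an annulus $U$. The maps $f\Psi$ and $\Psi S_\tau$ agree near $h_1$, and each breaks only on disjoint straight segments crossing the whole strip. So they agree everywhere, and $U$ is a twist annulus.

If $C_h$ meets $\partial V$ earlier, lower $h_2$ to the first such height. It is still rational, since that curve has a periodic point.

The curve $C_{h_2}$ is fixed pointwise by a power of $f$, so it lies in a periodic set $K$. This set is not a leaf of $U$, so it misses $U$. Suppose $K\subset V$. Then $K$ is a circle containing no vertex, and no chord has shrunk to a point. Every chord has $U$ on its left, so $C_{h_2}$ runs monotonically round $K$. It does so once, being homotopic to a simple essential curve. Then no two $p_i$ have met, contrary to the choice of $h_2$.

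Hence the frontier of $U$ misses $V$, and $U=V$. ∎

**Proposition 7.** *Every cell is a finite disjoint union of periodic sets and twist annuli.*

*Proof.* By Lemma 5 we may take an annular cell disjoint from $P_4$. By Lemma 6 we may assume that all its irrational leaves have $|h|<1/4$ and $L(0)\ne0$.

Orient the charts so that $h$ increases from the first end to the second. The leaves are homotopic, so by (5) the number $a=\mathrm{sgn}(h)L(0)$ is the same for all of them. Exchanging the ends changes its sign, so we take $a>0$.

Choose a rational leaf in the first collar, with height $0<|h_0|<1/4$ and length function $L_0$. If $h_0>0$, put $\eta=h_0$. If $h_0<0$, then $L_0(0)<0<L_0(h_0)$, and we let $-\eta$ be the zero of $L_0$. Take $Q>1/\eta$, and cut the region beyond this leaf along the circles through $P_Q$.

We treat the resulting annuli in order. Suppose the preceding ones have been cut into twist annuli. Heights agree modulo 1 across each circle, so the normalized $h$ increases continuously within $[-1/4,1/4]$.

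If $h_0>0$, it follows that $h\ge\eta$. If $h_0<0$, the length functions on the two sides of a circle of negative height agree at that height and at 0. So they all equal $L_0$, and positivity forces $h\le-\eta$. In both cases the next collar has $|h|>1/Q$, and Lemma 6 applies to the next annulus. ∎

## 5. Solutions of large amplitude

For a power $f$ of $T$, put $f_\infty(z)=\lim_{s\to\infty}f(sz)/s$. By [14] we can choose $f$ so that $f_\infty$ has a fixed ray. For large $z$, let $\delta(z)$ be the angle from $z$ to $f(z)$, on the continuous branch that is small near that ray. The origin is arbitrary here.

**Lemma 8.** *There is no runaway solution if and only if, outside a bounded set, $f$ is the identity or $\delta$ has a constant nonzero sign. This can be decided in finitely many steps.*

*Proof.* A fixed ray of $f_\infty$ with multiplier other than 1 is irrational. Far out around it, $f$ is then a hyperbolic affine map, which gives a runaway solution. Otherwise take a fixed ray as the positive $x$-axis. For large $x$ and $|y|<\varepsilon x$,

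$$f(x,y)=(x+\xi(y),\,y+c),\tag{7}$$

where $\xi$ has finitely many linear pieces. Inverting $f$ if necessary, let $c\ge0$.

- If $c=0$, then $f$ is the identity here, or a solution runs away horizontally.
- If $c>0$ and $\xi$ has positive slope at $+\infty$ or at $-\infty$, a solution runs away forward or backward, with $x$ of order $n^2$ and $|y|$ of order $|n|$.
- In the remaining case $y\xi(y)\le C|y|$. Then $\det(z,fz)=cx-y\xi(y)>0$ in a narrower cone.

Near a ray that is not fixed, $\delta$ has a strict sign. If no runaway solution was found, the stated alternative follows because the circle of directions is compact and connected. Only finitely many rays and sectors need inspection.

Conversely, if $f$ is the identity far out, all solutions are bounded. If $\delta>0$, then $c>0$ at every fixed ray. A limiting direction must be a fixed ray. A forward orbit would have to approach it with $y<0$, while $y$ increases by $c$ at each step. This is impossible, and likewise backward. ∎

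We use two known theorems.

- *Poincaré–Birkhoff* [18]. Suppose a lift of a homeomorphism of a closed annulus moves the two boundary lines in opposite directions, and every essential simple closed curve meets its image. Then the lift has a fixed point.
- *Franks* [19]. An orientation-preserving homeomorphism of the plane has a fixed point if there is a cyclic sequence of open discs, pairwise equal or disjoint and each disjoint from its image, such that a positive iterate of each meets the next.

**Lemma 9.** *Assume (b) and that $\delta$ has a constant nonzero sign far out. Then every bounded set is surrounded by a compact $T$-invariant periodic set.*

*Proof.* For each $n$, $f^n$ turns sufficiently distant points through an angle of modulus strictly between 0 and $2\pi$. So $\mathrm{Fix}(f^n)$ is compact, with total index 1, and all periodic sets are compact.

Consider the outermost periodic sets among those meeting $\mathrm{Fix}(f^n)$. Irrational leaves of their outer collars bound disjoint $f^n$-invariant discs, each of index 1. Hence there is exactly one such set, $K_n$. By uniqueness it is $T$-invariant.

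Put the origin at a fixed point of $f$, and take $\delta>0$ far out. Extend $\delta$ continuously to the exterior of $K_1$, and measure rotation numbers by the mean of $\delta/2\pi$. The circle at infinity has rotation number 0. By Poincaré–Birkhoff and preservation of area, $f^n$ has a fixed point outside any $f$-invariant leaf round the origin whose rotation number exceeds $1/n$ in modulus.

Fix an irrational leaf $C$ in the outer collar of $K_1$. For large $n$, it follows that $K_n$ surrounds $C$. All points of $K_n$ have the same rotation number, a multiple of $1/n$. So $f^n$ fixes its outer walk pointwise, and hence all of $K_n$. This number is not 0, since otherwise $K_n\subset\mathrm{Fix}(f)$. Its modulus is at most $1/n$, since $f^n$ has no fixed point outside $K_n$. Therefore every orbit in $K_n$ has period $n$ and makes exactly one turn.

Fix a large $R$. Cover the closed region between $C$ and $|z|=R$ by $s$ small discs in the exterior of $K_1$, each disjoint from its image. Suppose an orbit in $K_n$ visits one disc twice in a period. The two returns make $k$ and $\pm1-k$ turns, and these integers do not have the same strict sign. Lifts of the disc to the universal cover of the exterior then form a cyclic sequence as in Franks' theorem. This is impossible, since $f$ has no fixed point there.

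Thus an orbit in $K_n$ has at most $s$ points in $|z|\le R$. Each excursion outside this ball therefore turns through an angle bounded independently of $n$. The durations of these excursions are also bounded. Otherwise a limit of them is an infinite orbit in $|z|\ge R$ with $\sum\delta<\infty$, which is runaway.

So $n$ is bounded if $K_n$ meets the ball. For large $n$, $K_n$ surrounds it. ∎

*Proof of Theorem 1.* The implications (d)⇒(a)⇒(b) are immediate.

Assume (b). By Lemmas 8 and 9, bounded sets have bounded orbits. With Proposition 7, the plane is a locally finite union of periodic sets and twist annuli. Define $I_0=\min(h-h_1,h_2-h)$ on each annulus. On each periodic set, let $I_0$ be the distance to its frontier in the maximum norm.

The function $I_0$ is continuous, piecewise linear and nonconstant on every piece. On each bounded invariant set it is invariant under a power of $T$. Hence

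$$I=\max_{n\in\mathbb Z}I_0\circ T^n$$

is locally a finite maximum, and (c) holds.

Assume (c). On the orbit of a ball, $I$ has finitely many gradients, all nonzero. For each, choose linear coordinates of determinant 1 whose second coordinate is $dI$. In these coordinates the Jacobians of $T$ are upper triangular and unipotent, and take finitely many values. Their products grow at most linearly. This bounds the Lipschitz constant of $T^n$ on the ball, giving (d). ∎

**Corollary.** *Let $T$, with or without runaway solutions, preserve a polygonal disc $M$ with rational vertices. Let $d_n$ be the largest modulus of a slope of $T^n$ on $M$. Then $T$ has finite order on $M$, or $d_n$ grows exactly linearly and $T$ has a piecewise linear conserved quantity on $M$, or $d_n$ grows exponentially.*

*Proof.* On $\partial M$, $T$ preserves lattice length and has a periodic point, so a power is the identity there. Extend that power by the identity outside $M$, and apply Theorem 1. An unstable point gives exponential growth. Otherwise, a maximum over finitely many iterates makes the conserved quantity $T$-invariant. A twist annulus gives linear growth because $(\tau/L)'\ne0$. If there is none, the map has finite order. ∎

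## 6. Finite integrability test

We may assume that there is no runaway solution. Non-integrability then has a finite witness, an unstable periodic point. It can be found by inspecting the pieces of $T,T^2,\dots$. We need a finite witness of integrability. If $f$ is the identity far out, the function $I$ above is one, since it has finitely many rational pieces. So let $\delta>0$ far out.

**Lemma 10.** *If $T$ is integrable, then $f_\infty$ is the identity.*

*Proof.* Otherwise the non-fixed rays form finitely many sectors with rational sides. Along each side, inside the sector, consider the zone $y_0<|y|<\varepsilon x$ in integer coordinates as in (7). There $Df(a,b)=(a-kb,b)$ with an integer $k>0$.

A distant orbit passes through the zones in turn. Each passage takes at least $m$ steps, where $m\to\infty$ with the distance. Between passages, the number of steps with $Df$ different from the identity is bounded. So the connecting matrices belong to a fixed finite set.

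Take an irrational leaf in the outer collar of a distant $K_n$. Follow the tangent vector $(a,b)=\partial/\partial\theta$ along an orbit avoiding corners and break lines. It takes finitely many values. The leaf crosses the zones and the orbit is dense in it, so some passage has $b\ne0$. Choose one with $|b|$ maximal.

During this passage $a/b$ decreases by at least $m$. Reversing time if necessary, we may assume $a/b\le-m/2$ at the exit. If the next connecting matrix did not preserve the line $b=0$, it would increase $|b|$. So it preserves $|b|$ and changes $a/b$ by a bounded amount. Repeating the argument gives $a/b\to-\infty$, a contradiction. ∎

Now let $f_\infty$ be the identity. Choose rational rays $\ell_1,\dots,\ell_r$ in cyclic order, with gaps less than $\pi$, including the directions of all unbounded break lines. Far out, $f$ has the form (7) near each $\ell_i$, and is a translation by a vector $v_i$ between $\ell_i$ and $\ell_{i+1}$.

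For $u\in\ell_i$ we have $\det(u,v_{i-1})=\det(u,v_i)>0$. Choose rational $u_i\in\ell_i$ so that this number is the same for all $i$. Then

$$u_{i+1}=u_i+n_iv_i,$$

and after a common scaling the $n_i$ are positive integers. Near $\ell_i$, $f$ commutes with translation by $u_i$. In the next sector, $n_i$ extra steps turn a shift by $u_i$ into a shift by $u_{i+1}$.

Let $\Pi$ be the return map to the half-strip $0\le y<c$ along $\ell_1$, which a distant orbit meets once per turn. We obtain

$$\Pi(z+u_1)=\Pi(z)+u_1\qquad(|z|>R),\tag{8}$$

and the corresponding iterates of $f$ have the same germs. The radius $R$ is computable, because $\det(z,v_i)$ is constant in each sector and changes by an explicitly bounded amount from one sector to the next.

The witness consists of $T$-invariant rational polygonal discs $M_0$ and $M$ with

$$\{|z|\le R\}\subset M_0\subset\{|z|\le R'\},\qquad\{|z|\le R'+2|u_1|\}\subset M$$

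for some $R'$, together with a rational piecewise linear conserved quantity on $M$, nonconstant on each piece. If $T$ is integrable, it exists: take rational leaves in the outer collars of two sets $K_n$.

Conversely, suppose it exists. The argument for (c)⇒(d) excludes unstable periodic points in the interior of $M$. Any other unstable periodic orbit meets the half-strip. Shift it by a multiple of $-u_1$ into $R'<|z|\le R'+|u_1|$. The shifted orbit stays outside $M_0$, so by (8) it is again periodic and unstable. This is a contradiction, and $T$ is integrable by Theorem 1.

*Proof of Theorem 2.* First apply Lemma 8. If there is a runaway solution, or if $f_\infty$ is not the identity, then $T$ is not integrable. Otherwise search alternately for the two kinds of witness. Each candidate is checked in finitely many exact steps, and exactly one search succeeds. ∎

There are finitely many equations with a description of given length. Running the test on all of them gives a computable bound $B$ with the following property. Such an equation without runaway solutions is integrable if and only if $\lambda\le0$ for the initial data with numerators and denominators at most $B$ in modulus.

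## 7. Concluding remarks

Our results are the following.

(a) In the absence of runaway solutions, non-positive Lyapunov exponents at rational initial data imply a piecewise linear conserved quantity. Every solution is then periodic, or a power of $T$ moves it by a rotation on a polygon.

(b) On an invariant polygonal disc, the slopes are bounded, linear or exponential in $n$. So $\lim n^{-1}\log d_n$ serves as an algebraic entropy, and vanishes exactly when a piecewise linear conserved quantity exists.

(c) The test is finite. This answers the first problem of [4] for autonomous equations of this class.

Some problems remain.

(i) Our notion of integrability includes boundedness, and the hypothesis on runaway solutions cannot simply be dropped. For $F(X)=\max(2X,-X)$, every solution is an arithmetic progression for large $|n|$, and no exponent is positive. Yet its corner is that of (2) with $\sigma=3$, and the nonconstant $\psi$ excludes a piecewise linear conserved quantity near the origin.

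(ii) We have no explicit estimate of $B$, and we have not shown that every non-integrable case without runaway solutions has positive topological entropy.

(iii) Irrational parameters, the non-autonomous Painlevé equations and higher-order equations are not covered.

## References

1. B. Grammaticos, A. Ramani and V. Papageorgiou, Phys. Rev. Lett. **67** (1991) 1825.
2. J. Hietarinta and C. Viallet, Phys. Rev. Lett. **81** (1998) 325.
3. J. Diller and C. Favre, Amer. J. Math. **123** (2001) 1135.
4. D. Takahashi and K. Kajiwara, arXiv:solv-int/9903012.
5. B. Grammaticos, Y. Ohta, A. Ramani, D. Takahashi and K. M. Tamizhmani, Phys. Lett. A **226** (1997) 53.
6. N. Joshi and S. Lafortune, J. Phys. A **38** (2005) L499.
7. C. M. Ormerod, arXiv:0802.1959.
8. B. Grammaticos, A. Ramani, T. Tamizhmani, K. M. Tamizhmani and A. S. Carstea, J. Phys. A **40** (2007) F725.
9. R. G. Halburd and N. J. Southall, arXiv:0707.4320.
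10. A. Nobe, J. Phys. A **41** (2008) 125205.
11. T. Zolkin, Y. Kharkov and S. Nagaitsev, arXiv:2201.13133 and arXiv:2311.17616.
12. R. L. Devaney, Physica D **10** (1984) 387.
13. G. Panti, arXiv:math/0408370.
14. É. Ghys and V. Sergiescu, Comment. Math. Helv. **62** (1987) 185; for the form used here, J. Diller and J.-L. Lin, arXiv:1609.00771.
15. J. Belk and F. Matucci, arXiv:0708.4250.
16. S. Aubry and G. Abramovici, Physica D **43** (1990) 199.
17. M. Akhtar, T. Coates, S. Galkin and A. Kasprzyk, SIGMA **8** (2012) 094.
18. P. H. Carter, Trans. Amer. Math. Soc. **269** (1982) 285; P. Le Calvez and J. Wang, Proc. Amer. Math. Soc. **138** (2010) 703.
19. J. Franks, Ann. of Math. **128** (1988) 139, Proposition 1.3.
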